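\documentclass{amsart}
\usepackage{a4wide, enumerate, amsmath, amssymb, amsthm}

\title{On the number of topological and geometric $(n_k)$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\paragraph}[1]{\vspace{.3cm}\noindent{\bf #1} ---}

\begin{document}

\begin{abstract}
In an $(n_k)$ configuration, $n$ points and $n$ lines are arranged so that every element is incident to exactly $k$ others. The lines may be abstract, pseudolines or straight, which gives combinatorial, topological and geometric configurations. We determine the growth of the number of topological $(n_k)$ configurations for every $k\ge4$: it is $(n/k^3)^{(1/2+o(1))kn}$, uniformly for $k\le n^{1/3-\varepsilon}$. We also show that there are $n^{(2+o(1))n}$ geometric $(n_4)$ configurations, and between $n^{(1-o(1))n}$ and $n^{(2+o(1))n}$ geometric $(n_k)$ configurations for each fixed $k\ge5$. Thus the three notions have the same growth exponent when $k=4$. For $k\ge5$, almost no combinatorial configuration is topological, and almost no topological configuration is geometric.
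\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(n_k)$ configuration} consists of $n$ points, $n$ lines, and an incidence relation between them in which every element has exactly $k$ neighbours. It can be considered at three levels:
\begin{enumerate}[(i)]
\item In a \emph{combinatorial} configuration, the only requirement is that two points have at most one common line. In other words, the bipartite graph of incidences has girth at least~$6$.
\item A \emph{topological} configuration can be drawn in the real projective plane with \emph{pseudolines} as lines. These are non-separating simple closed curves, any two of which have a single common point, where they cross.
\item A \emph{geometric} configuration can be drawn there with straight lines.
\end{enumerate}
In a drawing, distinct elements have distinct images, and a point lies on a line exactly when they are incident. Configurations need not be connected. Two of them are \emph{equivalent} if there are bijections between their points and between their lines which preserve incidence. We write $C_k(n)\ge T_k(n)\ge G_k(n)$ for the numbers of combinatorial, topological and geometric $(n_k)$ configurations up to equivalence.

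Two basic problems, both surveyed by B.~Gr\"unbaum~\cite{Gru}, are to decide when these numbers are positive and to compute them. For $k=4$ the first problem is now solved. Topological configurations exist exactly for $n\ge17$~\cite{BGS}, and geometric ones exactly for $n=18$ and $n\ge20$. The last cases were treated in~\cite{BS, BP15, BP16, Cun, Lu}. For each $k\ge5$, geometric configurations are known to exist for all large~$n$~\cite{BGP}. The second problem has been attacked by computer. A striking instance is the work of J.~Bokowski and V.~Pilaud~\cite{BP14, BP15}, which together with~\cite{OC} gives
\[
C_4(19)=269\,224\,653,\qquad T_4(19)=4\,028,\qquad G_4(19)=0 .
\]
These values raise the question of how far apart the three notions are in general. The growth of $C_k(n)$ follows from the enumeration of regular graphs, but we know of no earlier determination of the growth of $T_k(n)$ or $G_k(n)$ for any $k\ge4$. The closest result is due to J.~Fox, J.~Pach and A.~Suk~\cite{FPS}, who show that $n$ monotone pseudo-segments have $2^{n^{4/3+o(1)}}$ possible intersection graphs. For fixed $k$, a bound of this size is far above $C_k(n)$, so it cannot show that pseudolines impose any restriction.

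This paper determines the growth of $T_k(n)$ for all $k\ge4$, and that of $G_4(n)$. For fixed $k$, write each number in the form $n^{(\theta+o(1))n}$. The exponents $\theta$ are as follows.
\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c}
 & combinatorial & topological & geometric\\ \hline
$k=4$ & $2$ & $2$ & $2$\\ \hline
$k\ge5$ & $k-2$ & $k/2$ & between $1$ and $2$
\end{tabular}
\end{center}
\medskip
Section~\ref{sec:top} treats topological configurations, with $k$ allowed to grow with $n$. Its main step is a counting version of the Szemer\'edi--Trotter theorem for pseudolines. One consequence is that for $k\ge5$, every pseudoline drawing of a typical combinatorial configuration loses at least $(k-4-o(1))n$ incidences. Section~\ref{sec:geo} treats geometric configurations. No computer calculation is used.

\section{Topological $(n_k)$ configurations}
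\label{sec:top}

Throughout, logarithms are natural and $\Lambda=\sqrt{\log n\,\log\log n}$. In this section, implied constants are absolute unless $k$ is said to be fixed.

\begin{result}\label{res:main}
For all $k\ge4$ and $n\ge15k^3$,
\[
\log T_k(n)=\frac{kn}{2}\Big(\log\frac{n}{k^3}+O(\Lambda)\Big).
\]
In particular, $T_k(n)=n^{(k/2+o(1))n}$ for every fixed $k\ge4$.
\end{result}

By the Szemer\'edi--Trotter theorem for pseudolines~\cite{Sze}, $T_k(n)=0$ when $n/k^3$ is below a positive constant. So the range of $n$ is optimal up to the factor $15$.

We prove the upper bound first. The idea is to describe a drawing approximately, using $O(1)$ bits per incidence, in such a way that only about $\sqrt{n/k}$ candidate lines remain for each incidence.

\paragraph{Sweeps}
A \emph{sweep} on a finite set $X$ is a sequence of linear orders on $X$, indexed by \emph{times} $0,\dots,N$, in which no pair changes its relative order more than once. Thus
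\begin{equation}\label{eq:convex}
\text{if $x$ precedes $y$ at two times, then it does so at all times in between.}
\end{equation}
By inserting intermediate orders, we always assume that consecutive orders differ by at most one adjacent transposition. A \emph{cut} is an initial segment of one of the orders. A \emph{wedge} is the symmetric difference $H\sd H'$ of two cuts, and its size is the \emph{distance} between $H$ and $H'$. A cut \emph{splits} a set if it contains some but not all of its elements. A sweep restricts to any subset of $X$, and cuts and wedges restrict to cuts and wedges.

Every pseudoline arrangement is isomorphic to a wiring diagram~\cite{Goo}. Reading the diagram from left to right gives a sweep on the pseudolines, in which those through any given point are consecutive at some time. This is the only property of pseudolines needed for the upper bound.

Our first lemma is a form of point--pseudoline duality, see~\cite{Goo, AgS, KP}.

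\begin{lemma}\label{lem:dual}
Let $H_1,\dots,H_w$ be cuts, not necessarily distinct. There is a sweep on $\{1,\dots,w\}$ in which $x^*=\{i : x\in H_i\}$ is a cut for every $x\in X$.
\end{lemma}

\begin{proof}
Identify $X$ with $\{1,\dots,q\}$ using the order at time $0$. Suppose that $H_i$ occurs no later than $H_j$, and let $x\in H_i\ssm H_j$ and $y\in H_j\ssm H_i$. Then $x$ precedes $y$ at the earlier time and follows it at the later one. Hence $x<y$.

For each $x$, order the indices $i$ lexicographically by the indicator vectors of the $H_i$. Here the coordinates are read in the order $x,x-1,\dots,1,x+1,\dots,q$, the value $1$ comes before $0$, and ties are broken by index. Then $x^*$ is an initial segment. If $H_i\ne H_j$, the comparison of $i$ and $j$ is decided by the largest element of $H_i\sd H_j$ not exceeding $x$, or by its smallest element if there is none. This deciding element is non-decreasing in $x$. By the first paragraph, it moves at most once between $H_i\ssm H_j$ and $H_j\ssm H_i$. So these $q$ orders form a sweep.
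\end{proof}

\paragraph{Boxes, covers and partitions}
A \emph{box} consists of four cuts $A\subseteq U$ and $A'\subseteq U'$, called its \emph{corners}. Its \emph{support} is $(U\cup U')\ssm(A\cap A')$. It \emph{encloses} a cut $H$ if $A\cap A'\subseteq H\subseteq U\cup U'$. The next lemma adapts the simplified levels of~\cite{EW}. In the following three lemmas, the sweep is on a set $X$ of $q\ge1$ elements.

\begin{lemma}\label{lem:box}
For every integer $\mu\ge1$ there are at most $3(1+q/\mu)^2$ boxes, with supports of size at most $5\mu$, such that any two initial segments of the same order at distance at most $\mu$ are enclosed by a common box.
\end{lemma}

\begin{proof}
Let $H(t,j)$ consist of the first $j$ elements at time $t$, with $H(t,j)=\varnothing$ for $j\le0$ and $H(t,j)=X$ for $j\ge q$. Let $e_j$ be the number of steps at which $H(\cdot,j)$ changes. Since $\sum_j e_j\le q^2/2$, some residue class $R$ modulo $\mu$ satisfies $\sum_{j\in R}e_j\le q^2/(2\mu)$.

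For each $j\in R$ with $-2\mu<j\le q$, cover $[0,N]$ by at most $1+(e_j+e_{j+4\mu})/\mu$ intervals $[t,t']$, during each of which $H(\cdot,j)$ and $H(\cdot,j+4\mu)$ change at most $\mu$ times in total. Each interval gives a box
\[
A=H(t,j),\quad A'=H(t',j),\quad U=H(t,j+4\mu),\quad U'=H(t',j+4\mu).
\]
There are at most $q/\mu+3+q^2/\mu^2$ boxes. The support of a box lies in $(U\ssm A)\cup(U'\ssm U)\cup(A\ssm A')$, so it has at most $5\mu$ elements.

We claim that this box encloses $H(\tau,i)$ whenever $t\le\tau\le t'$ and $j+\mu\le i\le j+3\mu$. If $x\in A\cap A'$, then by~\eqref{eq:convex} it precedes at time $\tau$ every element outside $A\cup A'$. As $|A\cup A'|\le j+\mu\le i$, we get $x\in H(\tau,i)$. If $x\notin U\cup U'$, then it follows at time $\tau$ every element of $U\cap U'$. As $|U\cap U'|\ge j+3\mu\ge i$, we get $x\notin H(\tau,i)$. Finally, two sizes in $[0,q]$ which differ by at most $\mu$ lie in a common range $[j+\mu,j+3\mu]$.
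\end{proof}

\begin{lemma}\label{lem:cover}
For every integer $\mu\ge1$ there is a family of $O((1+q/\mu)^2)$ wedges of size at most $11\mu$ such that every wedge $W$ is covered by $O\big((1+|W|/\mu)\log(q+1)\big)$ of them.
\end{lemma}

\begin{proof}
Take the boxes of Lemma~\ref{lem:box}. Let $\Gamma$ be the graph on their $\nu$ distinct corners in which two corners are adjacent when their distance is at most $11\mu$. Each edge of $\Gamma$ defines a wedge. We thin out $\Gamma$ by the greedy spanner construction of~\cite{ADD}. Put $g=\lfloor\log_2\nu\rfloor+1$, and let $\Gamma'$ be a maximal subgraph without cycles of length at most $2g$. A subgraph of $\Gamma'$ with minimum degree at least $3$ would have at least $2^g>\nu$ vertices. Hence $\Gamma'$ has at most $2\nu$ edges, and their wedges form our family. By maximality, the ends of any edge of $\Gamma$ are joined in $\Gamma'$ by a path of length less than $2g=O(\log(q+1))$. The wedges of this path cover the wedge of the edge.

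Suppose first that $W=H\sd H'$ has size at most $\mu$. Choose boxes enclosing $H$ and $H'$. Their corners are within distance $5\mu$ of $H$ and $H'$ respectively. An element of $H\ssm H'$ lies in one of the two upper corners of the first box, and outside one of the two lower corners of the second. The same holds for $H'\ssm H$ with the boxes exchanged. So $W$ is covered by the wedges of at most eight edges of $\Gamma$.

It remains to cover any wedge $W=H\sd H'$ by $\lceil|W|/\mu\rceil$ wedges of size at most $\mu$. For this it suffices to join $H$ to $H'$ by a sequence of cuts with $|W|$ steps, each changing one element. Say that $H\ne H'$ occur at times $t\le t'$. If $H$ is still an initial segment at time $t'$, this is clear. Otherwise, at some step between $t$ and $t'$, the last element $x$ of $H$ is exchanged with the next element $y$. Since $y$ precedes $x$ at time $t'$, we have $x\notin H'$ or $y\in H'$. So one of the cuts $H\ssm\{x\}$ and $H\cup\{y\}$ is closer to $H'$, and we conclude by induction.
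\end{proof}

The last tool is an averaged form of J.~Matou\v{s}ek's partition theorem~\cite{Mat}.

\begin{lemma}\label{lem:part}
Consider a list of $w$ cuts and an integer $s\ge1$, and put $t=\lceil q/s\rceil$. Then $X$ has a partition into $t$ parts, at least $t-1$ of which have size exactly $s$, such that a cut of the list splits $O(\sqrt t)$ parts on average.
\end{lemma}

\begin{proof}
We may assume that the list is not empty and, by repeating it, that $w\ge t$. We first divide $X$, for any $1\le u\le t$, into at most $u$ classes, each split by $O(w/\sqrt u)$ cuts of the list. For $u<16$ one class suffices. Otherwise apply Lemma~\ref{lem:box} to the sweep of Lemma~\ref{lem:dual} with $\mu=\lceil4w/\sqrt u\rceil$. This gives at most $u$ boxes. Classify each $x$ by a box enclosing $x^*$. If $H_i$ splits a class, then $i$ lies in the support of its box, as required.

Now extract parts for $u=t-1,t-2,\dots,1$ in turn. At step $u$ more than $us$ elements remain, so $s$ of them lie in one of the $u$ classes. They form the next part. The elements left at the end form the last part. The total number of splittings is at most $w+\sum_{u<t}O(w/\sqrt u)=O(w\sqrt t)$.
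\end{proof}

\paragraph{The upper bound}
The following statement gives the upper bound of Result~\ref{res:main} when $m=n$ and $I=kn$. Its hypothesis on degrees then reads $k^3\le n$.

\begin{result}\label{res:count}
Let $n\ge3$ and $I\ge\max(m,n)$. Consider the incidence structures formed by $m$ points and $n$ pseudolines with $I$ incidences, in which each point lies on at most $n/\sqrt I$ pseudolines. Up to equivalence, their number is at most
\[
\Big(\frac{m^2n^2}{I^3}\Big)^{I/2}e^{O(I\Lambda)}.
\]
\end{result}

\begin{proof}
If there is such a structure then $I\le n^2$, so we may assume that $n$ is large. Put $B=\lceil e^\Lambda\rceil$. Let $\mu_0$ be the power of $B$ with $B^3n/\sqrt I\le\mu_0<B^4n/\sqrt I$, and put $r=n/\mu_0$. Then $1\le r\le\sqrt I/B^3$. Let $h$ be the largest integer with $B^h\le\min(\mu_0,r)$. Since $B^{2h}\le n$, we have
\begin{equation}\label{eq:h}
(\log n)^h\le e^{\Lambda/2}.
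\end{equation}
For $0\le i\le h$, define the integers $\mu_i=\mu_0/B^i$ and $s_i=\lceil n/B^{2i}\rceil\le2n/B^{2i}$.

Fix a structure $(P,L)$ and a sweep on $L$ obtained from a drawing. We build a directed graph with levels $-1,0,\dots,h+1$, whose last level is $L$. For each incidence $(p,\ell)$ we also build a directed path ending at $\ell$, called its \emph{route}.

\smallskip\noindent\emph{Nodes.}
The nodes of level $-1$ are the $O(r^2)$ boxes of Lemma~\ref{lem:box} for $\mu_0$. The next levels use nested partitions $\cQ_0=\{L\},\cQ_1,\dots,\cQ_h$ of $L$, chosen below, where $\cQ_i$ has at most $B^{2i}$ parts, each of size at most $s_i$. For $Q\in\cQ_i$, apply Lemma~\ref{lem:cover} with $\mu_i$ to the sweep restricted to $Q$. The resulting wedges are the \emph{nodes of $Q$}, and they are placed at level $i$. Since $1+s_i/\mu_i\le3r/B^i$, each of these levels has $O(r^2)$ nodes.

\smallskip\noindent\emph{First step.}
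The lines through a point $p$ are consecutive at some time, and there are at most $\mu_0$ of them. So they lie in the support of a box $\beta(p)$. The support of any box is covered by four wedges of size at most $5\mu_0$, hence by $O(\log n)$ nodes of level $0$. Draw arcs from the box to these nodes. The route of $(p,\ell)$ starts at $\beta(p)$ and moves to a node containing $\ell$.

\smallskip\noindent\emph{Middle steps.}
Suppose that the routes have reached level $i<h$, and let $Q\in\cQ_i$. Write each node of $Q$ as the symmetric difference of two cuts of $Q$. List these two cuts once for each route through the node. Lemma~\ref{lem:part} with $s=s_{i+1}$ divides $Q$ into at most $B^2$ parts. Doing this for all $Q$ defines $\cQ_{i+1}$.

For a node $W$ of $Q$ and a new part $Q'$ meeting $W$, the set $W\cap Q'$ is a wedge of $Q'$. Cover it by nodes of $Q'$ as in Lemma~\ref{lem:cover}, and draw arcs from $W$ to these nodes. Each route moves on to a node containing its line.

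If $W$ meets $\nu(W)$ new parts, then its outdegree is $O((\nu(W)+B)\log n)$, because $|W|\le11B\mu_{i+1}$. This is always $O(B^2\log n)$. Moreover, a part which meets $W$ is split by one of its two cuts or is contained in $W$. The number of parts contained in $W$ is at most
\[
1+11\mu_i/s_{i+1}\le1+11B^{i+2}/r\le1+11B .
\]
By Lemma~\ref{lem:part}, the outdegree at level $i$, averaged over all routes, is therefore $O(B\log n)$.

\smallskip\noindent\emph{Last step.}
If $\mu_0\le r$, then $\mu_h=1$, and we join each node of level $h$ to its at most $11$ elements. Otherwise $B^h>r/B$, and we join each node of level $h$ to all elements of its part. Their number is at most $2n/B^{2h}\le2B\mu_0/B^h$. In both cases the outdegree is $O(B\mu_0/B^h)$, and every route can be completed.

For each route, form the product of the outdegrees along it. Apply the inequality of arithmetic and geometric means at each level. Together with~\eqref{eq:h}, it shows that the geometric mean of these $I$ products is at most
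\[
O(\log n)\cdot\big(O(B\log n)\big)^h\cdot O(B\mu_0/B^h)\ \le\ K:=\frac{n}{\sqrt I}\,e^{c\Lambda},
\]
where $c$ is an absolute constant.

\smallskip\noindent\emph{Counting.}
Number the lines so that the parts of $\cQ_h$ are intervals. Number the other nodes arbitrarily, and number the points so that $\beta$ is non-decreasing. The \emph{certificate} of the structure consists of the numbered directed graph, the map $\beta$, and the degrees $d_p$ of the points. It does not record the sweep or the sets which the nodes represent.

The graph has $O(r^2\log n)$ nodes before the last level. The out-neighbours of each are given by $O(B^2\log n)$ integers of $O(\log n)$ bits, since an interval is given by its two ends. So the graph is described by $O(r^2B^2\log^3n)=O(I)$ bits. There are at most $2^{m+O(r^2)}$ choices for $\beta$ and $2^{m+I}$ for the degrees. Hence there are $e^{O(I)}$ certificates.

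Fix one of them. Let $\omega(p,\ell)$ be the probability that a walk which starts at $\beta(p)$ and follows uniformly random arcs ends at $\ell$. Give a relation between points and lines the weight $\prod\omega(p,\ell)$, where the product is over its pairs. Considering only the routes, we see that every structure with this certificate has weight at least $K^{-I}$. On the other hand $\sum_\ell\omega(p,\ell)\le1$. So the total weight of all relations with degrees $d_p$ is at most
\[
\prod_p\frac1{d_p!}\le\frac{m^I}{I!}\le\Big(\frac{em}{I}\Big)^I .
\]
Thus at most $(emK/I)^I$ structures share a certificate, and the statement follows.
\end{proof}

\paragraph{Configurations on a M\"obius band}
For the lower bound we start from the grid of G.~Elekes~\cite{Ele}, wrapped around a M\"obius band to make it regular. Let $X_k=\{-(k-1),-(k-3),\dots,k-1\}$. Fix an integer $M\ge4k^2$ and an irrational number $\xi\in(k-\frac12,k)$. In the strip $[-\xi,\xi]\times\R$, take the points $(x,y)\in X_k\times\Z$, and the segments $[a,b]$ of equation $y=ax+b$ for $(a,b)\in X_k\times\Z$. Every element is incident to exactly $k$ others.

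The map $\sigma(x,y)=(-x,y+M)$ permutes the points and sends $[a,b]$ to $[-a,b+M]$. The quotient of the strip by $\sigma$ is a M\"obius band carrying $kM$ points and $kM$ arcs. If $[a,b]$ meets $[a',b']$ then $|b-b'|<2k^2$, so a segment meets at most one member of each orbit. Hence the arcs are simple and pairwise cross at most once. Their endpoints are distinct because $\xi$ is irrational.

Glue a disk to the band to obtain the projective plane, and close each arc by a chord of the disk. Each resulting curve crosses the circle $x=0$ once, so it is non-separating. Two of the curves cross at most twice, and two non-separating curves cross an odd number of times. They are therefore pseudolines. We obtain a topological configuration $\cB(k,M)$ with $kM$ points. We call its incidences \emph{flags}.

\paragraph{Blow-ups}
Replace each point $(x,y)$ by a \emph{cluster} of points $(x+\varepsilon u,y+\varepsilon v)$, and each segment $[a,b]$ by a \emph{bundle} of curves. At each flag, give the members of the bundle distinct real \emph{offsets}. A member with offset $\lambda$ at the flag $((x,y),[a,b])$ follows the translate of $[a,b]$ by $(0,\varepsilon\lambda)$ above the interval $[x-\frac12,x+\frac12]$. It is linear between these intervals, and continues straight from the two extreme ones to the boundary. It thus passes through the point $(u,v)$ of the cluster exactly when $\lambda=v-au$. All choices are made on representatives of the orbits and transported by $\sigma$.

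Suppose that no two members of a bundle change their order more than once from left to right. Then, for small $\varepsilon$, any two curves cross at most once. Indeed, curves from the bundles of disjoint segments are disjoint, and the difference of two curves from bundles of different slopes is strictly monotone. Closing the curves by chords as before yields pseudolines.

As a first use, take clusters and bundles of size one in $\cB(k+1,M')$, and choose the offsets so as to destroy a perfect matching of flags. Every element is left with degree $k$. Disjoint unions of topological configurations are also topological: stack two wiring diagrams, and let the two groups of wires cross at the right end. For $k\ge4$ we have $4(k+1)^2(2k+1)+k(k-1)\le15k^3$. So each $n\ge15k^3$ can be written as $kM+(k+1)M'$ with $M,M'\ge4(k+1)^2$. Adding fixed components preserves inequivalence, and we conclude that
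\begin{equation}\label{eq:mono}
T_k(n)\ge1\ \text{ for } n\ge15k^3,\qquad T_k(n)\ge T_k(n')\ \text{ for } n\ge n'+15k^3 .
\end{equation}
In proving the lower bound of Result~\ref{res:main}, we may thus assume that $n$ is large and that $n\ge30k^3$.

\paragraph{The lower bound for large $k$}
Suppose that $k>\sqrt{\log n}$. Put
\[
z=\big\lfloor(n/8k^3)^{1/4}\big\rfloor,\qquad t=kz,\qquad M=\big\lfloor(n-15k^3)/(kz^2)\big\rfloor\ge4t^2,\qquad n'=ztM .
\]
Blow up $\cB(t,M)$ with clusters $\{0\}\times\{1,\dots,z\}$ and bundles whose members are numbered $1,\dots,z$. At each flag select one point $(0,v)$ and one member $j_0$, in such a way that every point and every member is selected at exactly $k$ of its $t$ flags. Give member $j$ the offset $v+(j-j_0)/z$. The members never change order, and the selected pair is the only incidence at this flag. We obtain an $(n'_k)$ configuration.

The number of selections is
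\[
\big(t!/k!^z\big)^{2tM}\ge\big(z^t/(t+1)^z\big)^{2tM}=z^{2kn'}(t+1)^{-2n'},
\]
and at most $n'!^2$ of them give equivalent configurations. Moreover $n-n'\le15k^3+kz^2$, so that $(n-n')\log z=O(n)$. By~\eqref{eq:mono},
\[
\log T_k(n)\ge2kn'\log z-4n\log n\ge\frac{kn}2\log\frac n{k^3}-O\big(kn\sqrt{\log n}\big).
\]

\paragraph{The lower bound for small $k$}
Suppose now that $4\le k\le\sqrt{\log n}$. Here we cannot afford to divide by $n!^2$, so we must control how often the same configuration is produced. Put $M=\lceil4k^2\log n\rceil$. Let $d=2s+1$ be the largest odd integer with $n':=kMd^2\le n-15k^3$. Then $\log d=\frac12\log n-O(\log\log n)$ and $n-n'=O(n^{2/3})$.

Blow up $\cB(k,M)$, labelling each cluster and each bundle by $\{-s,\dots,s\}^2$. The map $\sigma$ changes the sign of the first coordinate of a label. At a flag $((x,y),[a,b])$, the \emph{rows} of the cluster are the level sets of $(u,v)\mapsto v-au$, and the \emph{rows} of the bundle are the level sets of $(\alpha,\beta)\mapsto\alpha x+\beta$. On each side there are at most $kd$ rows, each with at most $d$ elements. Two rows of a cluster or bundle which belong to different flags share at most one element.

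Perturb the cluster points slightly, once and for all, so that at each flag their values $v-au$ become distinct while different rows keep their order. Now choose at each flag any linear order of the bundle which refines the order by $\alpha x+\beta$. Let the $i$th member pass through the $i$th point. The difference of the functions $\alpha x+\beta$ of two members is affine and not identically zero. So the two members change order at most once, whichever order is chosen where it vanishes. Every choice therefore gives a topological $(n'_k)$ configuration. There are at least $(d^2)!/(kd)^{d^2}\ge(d/ek)^{d^2}$ orders at each of the $k^2M$ flags. This yields at least
\begin{equation}\label{eq:labelled}
(d/ek)^{kn'}
\end{equation}
distinct labelled configurations.

Fix an abstract configuration. We bound the number of labellings which turn it into one of these. There are at most $(kM)^{2n'}$ ways to distribute its elements among the clusters and bundles. Fix one of them, so that only the labels inside the clusters and bundles remain unknown.

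\smallskip\noindent\emph{Passing through a flag.}
Suppose that the labels on one side of a flag are known. The rows of the two sides form two partitions of the positions $1,\dots,d^2$ into intervals, which do not depend on the chosen order. So at most $2kd$ pairs of rows overlap. If a row $R$ of the known side overlaps $\nu(R)$ rows of the other side, then $\sum_R|R|\,\nu(R)\le2kd^2$. The element matched to a member of $R$ has at most $\nu(R)$ possible rows. The rows of all elements of the other side can therefore be chosen in at most $\prod_R\nu(R)^{|R|}\le(2k)^{d^2}$ ways. Two rows determine a label. Hence a cluster or bundle with two labelled neighbours in $\cB(k,M)$ has at most $(2k)^{2d^2}$ labellings.

\smallskip\noindent\emph{Moving along the band.}
Represent the elements of $\cB(k,M)$ by the points $(x,y)$ and segments $[a,b]$ whose \emph{height} $y$ or $b$ lies in $[0,M)$. The $2k^3$ clusters and bundles of height less than $k^2$ have at most $(d^2)!^{2k^3}\le e^{n'}$ labellings. Treat the other ones by increasing height. At equal height, treat those with $x=0$ or $a=0$ last. A point with $x\ne0$ lies on $\lfloor k/2\rfloor\ge2$ segments of smaller height, namely those with $ax>0$. A segment with $a\ne0$ likewise contains at least two points of smaller height. An element with $x=0$ or $a=0$ has $k-1$ neighbours of the same height which come before it. So each element has two labelled neighbours when its turn comes.

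Each configuration is thus counted at most $(kM)^{2n'}e^{n'}(2k)^{4n'}=e^{O(n\log\log n)}$ times in~\eqref{eq:labelled}. By~\eqref{eq:mono},
\[
\log T_k(n)\ge\frac{kn}2\log n-O(kn\log\log n).
\]
This completes the proof of Result~\ref{res:main}.

\paragraph{Comparison with combinatorial configurations}
Fix $k\ge3$ and $g$. The number of $k$-regular bipartite graphs on $n+n$ labelled vertices with girth at least $g$ is of order $(kn)!/k!^{2n}$, see~\cite{MWW}. Dividing by $n!^2$ gives at least $n^{(k-2)n}e^{-O(n)}$ inequivalent ones. Conversely, a connected configuration is described by a spanning tree of its incidence graph, with $e^{O(n)}$ choices, and by $(k-2)n+1$ further incidences among $n^2$ pairs. Multiplying over components gives $C_k(n)=n^{(k-2)n}e^{O(n)}$.

\begin{result}\label{res:random}
Fix $k\ge5$ and $\varepsilon>0$.
\begin{enumerate}[(i)]
\item Among the combinatorial $(n_k)$ configurations, those which can be drawn with points and pseudolines so that at least $(4+\varepsilon)n$ of their incidences hold have proportion at most $n^{-(\varepsilon/2-o(1))n}$. Unwanted incidences are allowed in such a drawing.
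\item There are non-topological $(n_k)$ configurations whose incidence graphs have arbitrarily large girth.
\end{enumerate}
\end{result}

\begin{proof}
For (i), keep $I=\lceil(4+\varepsilon)n\rceil$ correct incidences of the drawing, and destroy all others by small detours of the pseudolines. By Result~\ref{res:count}, there are at most $n^{I/2+o(n)}$ possibilities for what remains. The missing incidences can be added in at most $\binom{n^2}{kn-I}\le n^{kn-I}e^n$ ways. Now divide by $C_k(n)$. For (ii), compare the number of graphs of girth at least $g$ with $T_k(n)$, using $k-2>k/2$.
\end{proof}

The value $4n$ in (i) is the number of coordinates of $n$ points and $n$ straight lines. So the naive count of parameters restricts pseudolines too, although they are not described by finitely many parameters. Since every forest is realizable, (ii) shows that for $k\ge5$ no finite list of forbidden subconfigurations characterizes the topological $(n_k)$ configurations.

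\section{Geometric $(n_k)$ configurations}
\label{sec:geo}

In this section $k\ge4$ is fixed, and implied constants may depend on it. We first bound $G_k(n)$ from above. We then show how to repair a few missing incidences, and use this in two constructions.

\paragraph{Zero patterns}
We use a theorem of L.~R\'onyai, L.~Babai and M.~Ganapathy~\cite{RBG}. Given $m$ polynomials of degree at most $d$ in $v$ variables, record at each point which of them vanish. Then at most $\binom{md+v}{v}$ different patterns occur.

Consider a connected geometric configuration. Choose coordinates in which its points are $(x_p,y_p)$ and its lines are $y=a_\ell x+b_\ell$. Take a spanning tree of its incidence graph, rooted at a point, and translate so that the root has ordinate $0$. Up to isomorphism there are fewer than $4^{2n}$ such rooted trees. Following the tree expresses every $y_p$ and $b_\ell$ as a polynomial of degree at most $2$ in the $2n$ variables $x_p$ and $a_\ell$. The incidence relation is then a zero pattern of the $n^2$ polynomials $y_p-a_\ell x_p-b_\ell$, which depend only on the tree. So there are at most $4^{2n}\binom{2n^2+2n}{2n}\le(4e(n+1))^{2n}$ connected configurations. In general there are at most $2^n$ choices for the sizes of the components, and hence
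\begin{equation}\label{eq:geoup}
G_k(n)\le(16n+16)^{2n}.
\end{equation}

\paragraph{Completing partial configurations}
A \emph{partial configuration} is a finite set of points and straight lines in which every element is incident to at most $k$ others. The \emph{deficiency} of an element is $k$ minus its degree. The repair below uses the Cartesian grid, a standard source of configurations~\cite{Gru}.

\begin{lemma}\label{lem:complete}
There is a constant $c_k$ with the following property. Suppose that there are $F$ inequivalent partial configurations, each with at most $v$ elements and total deficiency at most $\Delta$. Then $G_k(n)\ge F/4^n$ for all $n\ge v/2+c_k(\Delta+1)$.
\end{lemma}

\begin{proof}
We first show how to raise the degrees of $k$ distinct points $q_1,\dots,q_k$ by one. Work in an affine chart containing all points. Choose a new point $o$ which lies on no existing line and is not collinear with two existing points. Put $u_i=q_i-o$. Let $\lambda_1,\dots,\lambda_k$ be real numbers, algebraically independent over all coordinates used so far. Take the grid of points
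\[
o+c_1\lambda_1u_1+\dots+c_k\lambda_ku_k,\qquad(c_1,\dots,c_k)\in\{0,\dots,k-1\}^k,
\]
with the lines through them in the directions $u_1,\dots,u_k$. Add all these elements except $o$.

The directions $u_i$ are distinct. By algebraic independence, each new line contains exactly $k$ grid points, and no new point lies on an old line. For the same reason, a new line can contain an old point only if it passes through $o$. In that case it is a line $oq_i$, and $q_i$ is its only old point. So all new elements have degree $k$, each $q_i$ gains one line, and no other degree changes. There is a dual operation for $k$ distinct lines.

Given a partial configuration, add a new line with fewer than $k$ new points on it, so that the number of incidences becomes a multiple of $k$. Add also $k$ isolated points and $k$ isolated lines. The total deficiency of the points is now $kg$ for some integer $g\ge k$. List the points one after the other, each repeated according to its deficiency, and deal this list cyclically into $g$ groups. Each group consists of $k$ distinct points, and we apply the operation to each. Then do the same for the lines. This produces a configuration with $O(\Delta+1)$ additional elements.

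Geometric configurations of degree $k$ exist with any sufficiently large number of points~\cite{BGP}. We can therefore reach exactly $n$ points by adding one of them in general position. Finally, an $(n_k)$ configuration has only $4^n$ subsets of elements, so it arises from at most $4^n$ inequivalent partial configurations.
\end{proof}

\paragraph{Construction sequences for $k=4$}
In~\cite{BP15}, sequences of joins and intersections are used to test realizability. We use them to generate configurations. Put $h=\lfloor\frac14\log_2n\rfloor$ and $w=\lfloor2n/(h+1+10c_4)\rfloor$, with $n$ large. Take layers $V_i=\{i\}\times\{1,\dots,w\}$ for $0\le i\le h$. Even layers will be points and odd layers lines.

For $i=1,\dots,h$, choose a cyclic permutation $\pi_i$ of $\{1,\dots,w\}$. The \emph{parents} of $(i,u)$ are $(i-1,u)$ and $(i-1,\pi_i(u))$. Counting each element among its own ancestors, we require that
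\begin{equation}\label{eq:tree}
\text{the two parents of an element never have a common ancestor.}
\end{equation}
Given the previous permutations, an element of $V_{i-1}$ shares an ancestor with at most $D=4^h\le\sqrt n$ elements of its layer. Thus $\pi_i$ must be a cyclic order in which each element has at most $D$ forbidden neighbours. Dirac's theorem on Hamiltonian cycles gives such an order on the first $4D$ elements. When $j\ge4D$ elements are placed, the next one can be inserted in at least $j-2D\ge j/2$ positions. So there are at least $w^we^{-O(w)}$ choices for each $\pi_i$.

Give the points of $V_0$ algebraically independent coordinates, and let every other element be the join or the intersection of its parents. Passing from one layer to the next replaces the vertices of a polygon by its sides, or conversely. This is a birational map. Hence every layer has algebraically independent coordinates, and each element outside $V_h$ is the join or the intersection of its two children. In particular, the elements of a layer are distinct.

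We check that no coincidence or unwanted incidence occurs between layers. Let $f\in V_i$ and $f'\in V_j$ with $i<j$, and let $f_1,f_2$ be the children of $f$. If both were ancestors of $f'$, then two paths from $f$ to $f'$ would first meet again at an element violating~\eqref{eq:tree}. Say that $f_2$ is not an ancestor of $f'$. Then $f'$ depends only on $V_{i+1}\ssm\{f_2\}$, while moving $f_2$ moves $f$ freely among the elements incident to $f_1$. By algebraic independence, $f$ differs from $f'$. So all elements are distinct. Moreover $f$ is incident to $f'$ only if $f'=f_1$.

We obtain partial configurations with $v=(h+1)w\le2n$ elements. Only the first and last layers are deficient, so the total deficiency is $4w$. To recover the permutations from the abstract structure, it suffices to know the layer of each element, its first parent, and the numbering of $V_0$. Each structure therefore arises at most $(2h+2)^v\,w!=e^{O(n\log\log n)}$ times. We have $hw=2n-O(n/\log n)$ and $\log w=\log n-O(\log\log n)$, so Lemma~\ref{lem:complete} gives
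\begin{equation}\label{eq:four}
\log G_4(n)\ge hw\log w-O(n\log\log n)=2n\log n-O(n\log\log n).
\end{equation}

\paragraph{Integer grids for $k\ge5$}
We use N.~Pippenger's theorem, see~\cite[Section~4.7]{AS}. Consider $k$-uniform hypergraphs with maximum degree $(1+o(1))d$, where $d\to\infty$. Suppose that almost all vertices have degree $(1+o(1))d$, and that any two vertices lie in $o(d)$ common edges. Then there is a matching which covers almost all vertices.

Fix a small $\eta>0$, let $N$ be large, and put $R=\lfloor N/\log N\rfloor$. Our points are those of the grid $\{0,\dots,k-1\}\times\{1,\dots,N\}$. Choose disjoint sets $S_1,\dots,S_k$ of $R$ integers in $[-kR,kR]$, those of $S_1$ being positive and those of $S_2$ negative. The lines with slope in $S_i$ which contain $k$ grid points form a hypergraph. Its degrees are at most $R$, with equality when $k^2R<y\le N-k^2R$, and two points lie in at most one edge.

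Keep each edge independently with probability $N^{\eta-1}$. By Chernoff's bound and Pippenger's theorem, a matching of size $z=\lceil(1-\eta)N\rceil$ survives with probability at least $1/2$. A given matching of this size survives with probability $N^{-(1-\eta)z}$. So there are at least $\frac12N^{(1-\eta)z}$ such matchings. Choosing one for each $i$ gives at least $2^{-k}N^{(1-\eta)^2kN}$ sets of lines. With the grid, each forms a partial configuration with at most $2kN$ elements and total deficiency at most $k^2\eta N$.

Call a point \emph{bad} if it is missed by the matching for $S_1$ or by the one for $S_2$. There are at most $2k\eta N$ bad points. Given the abstract structure, specify the abscissa of each point, the set of bad points, and their ordinates. This can be done in at most $e^{O(N)}N^{2k\eta N}$ ways. Two of our drawings which agree on these data coincide, by induction on the ordinate in the first drawing. Indeed, consider a point which is not bad. If its abscissa is at least $2$, it lies on a line of positive slope, whose points of abscissas $0$ and $1$ are lower. Otherwise it lies on a line of negative slope, whose points of abscissas $2$ and $3$ are lower. In both cases the two lower points determine the line, and hence the point.

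Apply Lemma~\ref{lem:complete} with $N=\lfloor(n-c_k)/(k+c_kk^2\eta)\rfloor$. It gives $\log G_k(n)\ge(1-O(\eta))\,n\log n$ for large $n$. Since $\eta$ is arbitrary, this estimate, the bounds~\eqref{eq:geoup} and~\eqref{eq:four}, and Result~\ref{res:main} prove our last statement.

\begin{result}\label{res:geo}
We have $\log G_4(n)=2n\log n+O(n\log\log n)$. For every fixed $k\ge5$,
\[
n^{(1-o(1))n}\le G_k(n)\le(16n+16)^{2n}.
\]
Consequently, the proportion of topological $(n_k)$ configurations which are geometric is at most $n^{-(k/2-2-o(1))n}$, and tends to $0$ for every $k\ge5$.
\end{result}

\begin{remark}
Two questions remain open. For $k\ge5$ we have not determined the exponent of $G_k(n)$, and we expect it to be $1$. For $k=4$ the three exponents agree, but our error terms are too large to decide whether $T_4(n)/C_4(n)$ or $G_4(n)/T_4(n)$ tends to $0$.
\end{remark}

\end{document}
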